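# Global existence of weak solutions to the three-dimensional compressible primitive equations with constant viscosities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-dimensional compressible primitive equations without gravity are studied in a horizontally periodic layer, with constant viscosity coefficients. Global weak solutions are constructed for arbitrary finite-energy data, vacuum included, when the pressure is locally Lipschitz and comparable to $\rho^\gamma$ at infinity with $\gamma>2$. The pressure need not be monotone. For the $\gamma$-law, a weak solution agrees with a smooth solution with the same data as long as the latter exists.

**Key words:** compressible primitive equations, hydrostatic flow, constant viscosities, global weak solutions, non-monotone pressure laws, effective viscous flux

## 1 Introduction

The primitive equations describe flows in thin layers, such as the atmosphere and the ocean, where hydrostatic balance replaces the vertical momentum equation [17]. We consider their compressible version without gravity in $\Omega:=\mathbb T^2\times(0,1)$, $\mathbb T^2:=\mathbb R^2/\mathbb Z^2$:

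$$
\left\{\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho v)+\partial_z(\rho w)=0,\\
&\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\partial_z(\rho wv)+\nabla P(\rho)=\mu\Delta v+(\mu+\lambda)\nabla\operatorname{div}v+\kappa\,\partial_{zz}v,\\
&\partial_z\rho=0,
\end{aligned}\right.\tag{1.1}
$$

with the boundary and initial conditions

$$
(w,\partial_zv)|_{z=0,1}=0,\qquad(\rho,\rho v)|_{t=0}=(\rho_0,m_0).\tag{1.2}
$$

Here $\rho\ge0$ is the density, $v\in\mathbb R^2$ is the horizontal velocity and $w$ is the vertical velocity. The operators $\nabla,\operatorname{div},\Delta$ act on the horizontal variable $x\in\mathbb T^2$. For increasing $P$, the last equation in (1.1) is the hydrostatic balance $\partial_zP(\rho)=0$. The viscosities are constants with

$$
\mu>0,\qquad\nu:=2\mu+\lambda>0,\qquad\kappa>0.\tag{1.3}
$$

The pressure satisfies, for some $C_0\ge1$,

$$
P\in\mathrm{Lip}_{loc}([0,\infty)),\qquad P(0)=0,\qquad C_0^{-1}\rho^\gamma-C_0\le P(\rho)\le C_0(\rho^\gamma+1),\qquad\gamma>2.\tag{1.4}
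$$

For the incompressible primitive equations, global weak solutions go back to Lions–Temam–Wang [17] and global strong solutions to Cao–Titi [3]. Much less is known in the compressible case. With one horizontal variable, global solutions were obtained by Gatapov–Kazhikhov [11] and Ersoy–Ngom [5]. In three dimensions, Ersoy–Ngom–Sy [6] studied the stability of weak solutions, and Liu–Titi [18] and Wang–Dou–Jiu [23] proved their global existence. These three works take viscosities proportional to the density. The Bresch–Desjardins entropy then controls $\nabla\sqrt\rho$ and the vertical velocity.

That estimate is not available for constant viscosities. In this case Liu–Titi [19] proved local well-posedness of strong solutions, and Hieber–Iida–Roy–Zöchling [12] obtained global strong solutions near equilibrium. Gao–Nečasová–Tang [10] proved weak–strong uniqueness in a class of weak solutions whose existence is assumed.

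For the barotropic Navier–Stokes equations with constant viscosities, global weak solutions were constructed by Lions [15] and Feireisl–Novotný–Petzeltová [9]. Non-monotone pressures were treated by Feireisl [7] and Bresch–Jabin [2]. Vasseur–Wen–Yu [22] showed that the ratio of two densities carried by one velocity is compact. Li–Shou [13] froze this ratio to reduce a non-monotone two-phase pressure to a function of one variable, to which they applied the weights of [2].

To our knowledge, the global existence of weak solutions to (1.1) with constant viscosities and large data has remained open for every pressure law. We prove it under (1.4), by carrying the reduction of [13] over to the hydrostatic setting.

For a function $f$ of $z$ we write

$$
\bar f:=\int_0^1f\,dz,\qquad\tilde f:=f-\bar f,\qquad|f|_z:=\Big(\int_0^1|f|^2dz\Big)^{1/2}.
$$

Since $\rho$ does not depend on $z$, the continuity equation together with $w|_{z=0,1}=0$ is equivalent to

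$$
\partial_t\rho+\operatorname{div}(\rho\bar v)=0,\qquad\rho w=-\operatorname{div}(\rho V),\qquad V:=\int_0^z\tilde v\,dz'.\tag{1.5}
$$

Note that $|\bar v|,|V|\le|v|_z$ and $V|_{z=0,1}=0$. We set $Q:=(0,T)\times\mathbb T^2$ and $(a\otimes b):\nabla\varphi:=\sum_{i,k}a_ib_k\partial_k\varphi_i$, and define

$$
\mathfrak a(v,\varphi):=\int_\Omega\mu\nabla v:\nabla\varphi+(\mu+\lambda)\operatorname{div}v\operatorname{div}\varphi+\kappa\,\partial_zv\cdot\partial_z\varphi,\qquad G(\rho):=\rho\int_1^\rho\frac{P(\xi)}{\xi^2}\,d\xi.
$$

**Definition 1.1.** A pair $(\rho(t,x),v(t,x,z))$ is a global weak solution to (1.1)–(1.2) if the following hold for every $T>0$.

(1) We have
$$
\begin{gathered}
0\le\rho\in C([0,T];L^\gamma_{weak}(\mathbb T^2))\cap L^{\gamma+1}(Q),\qquad v\in L^2(0,T;H^1(\Omega)),\\
\sqrt\rho\,v\in L^\infty(0,T;L^2(\Omega)),\qquad\rho v\in C([0,T];L^{2\gamma/(\gamma+1)}_{weak}(\Omega)),
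\end{gathered}
$$
and $(\rho,\rho v)(0)=(\rho_0,m_0)$.

(2) The first equation in (1.5) holds in distributions.

(3) For every $\varphi\in C_c^\infty([0,T)\times\overline\Omega;\mathbb R^2)$,
$$
\int_0^T\!\!\int_\Omega\Big[\rho v\cdot\partial_t\varphi+\rho v\otimes v:\nabla\varphi+\rho V\cdot\nabla(v\cdot\partial_z\varphi)+P(\rho)\operatorname{div}\varphi\Big]-\int_0^T\mathfrak a(v,\varphi)+\int_\Omega m_0\cdot\varphi(0)=0.\tag{1.6}
$$

(4) For a.e. $t\in(0,T)$,
$$
\int_\Omega\Big[\frac12\rho|v|^2+G(\rho)\Big](t)+\int_0^t\mathfrak a(v,v)\le\int_\Omega\Big[\frac{|m_0|^2}{2\rho_0}+G(\rho_0)\Big].\tag{1.7}
$$

The third term of (1.6) is $\rho wv\cdot\partial_z\varphi$, with $\rho w$ given by (1.5). It is integrable because $\gamma>2$ implies $\rho V\in L^2((0,T)\times\Omega)$, by Lemma 6.1. The continuity equation also holds in the renormalized sense, by Lemma 6.3.

Our main result is the following.

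**Theorem 1.1.** *Assume (1.3) and (1.4). Let*
$$
0\le\rho_0\in L^\gamma(\mathbb T^2),\qquad\rho_0\not\equiv0,\qquad m_0=\sqrt{\rho_0}\,b_0,\tag{1.8}
$$
*where $b_0\in L^2(\Omega;\mathbb R^2)$ vanishes on $\{\rho_0=0\}$. Then (1.1)–(1.2) has a global weak solution in the sense of Definition 1.1.*

The second result shows that this notion of solution is consistent with the classical one.

**Theorem 1.2.** *Assume (1.3), and let $P(\rho)=A\rho^\gamma$ with $A>0$ and $\gamma>2$. Let $(r,u)$ be a smooth solution of (1.1)–(1.2) on $[0,T]\times\overline\Omega$ with $r>0$. Then every weak solution with the same initial data equals $(r,u)$ a.e. on $(0,T)\times\Omega$.*

**Remark 1.1.** Neither monotonicity of $P$ nor a growth bound on $P'$ is required. For instance, $P(\rho)=\rho^\gamma(2+\sin e^\rho)$ is admissible. There is no restriction on the ratio $\kappa/\mu$.

**Remark 1.2.** Proposition 3.1 also shows that weak solutions with bounded energy are sequentially stable when the initial densities converge strongly in $L^\gamma$ to a nonzero limit.

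**Remark 1.3.** The range $1\le\gamma\le2$ and the system with gravity are not covered. For $\gamma\le2$, the energy bounds alone do not give $\rho V\in L^2$, which we need to define $\rho wv$.

We now describe the proof. The vertical average of the momentum equation is

$$
\partial_t(\rho\bar v)+\operatorname{div}(\rho\bar v\otimes\bar v)+\operatorname{div}\Big(P(\rho)I+\rho\,\overline{\tilde v\otimes\tilde v}\Big)=\mu\Delta\bar v+(\mu+\lambda)\nabla\operatorname{div}\bar v.\tag{1.9}
$$

This is the two-dimensional Navier–Stokes equation with a tensor in place of the pressure. The tensor depends on $\rho$ and on the whole family of momenta $\rho v(\cdot,z)$. Its second part contributes a nonlocal term to the effective viscous flux which is neither compact nor small. The classical flux identity therefore fails.

Following [13], we reduce this tensor to a function of $\rho$ alone. The ratios $(\rho v)/\rho$ converge strongly in the density-weighted sense, so they can be frozen at their limits. The new observation is that the remaining nonlocal term has a sign. If $\sigma_n=\rho_n-\rho$ is the oscillation of the density, this term is asymptotically

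$$
\int_0^1\big\|\nabla\Delta^{-1}\operatorname{div}(\chi\,\sigma_n\tilde v)\big\|_{L^2(Q)}^2\,dz\ \ge0,
$$

where $\chi$ is a cut-off. The flux identity thus survives as an inequality in the direction that damps oscillations. The commutation argument used here is the one behind H-measures [21].

For the non-monotone pressure, we renormalize the defect of $\rho\log\rho$ with a weight that vanishes at large densities. This is a qualitative version of the weights in [2, 13]. The renormalization of defect measures is also used in [16, 20].

Section 2 solves an approximate system with two parameters $\varepsilon$ and $\delta$. Section 3 proves the compactness result and lets $\varepsilon\to0$. Section 4 lets $\delta\to0$, and Section 5 proves Theorem 1.2. Three auxiliary lemmas are collected in the Appendix.

## 2 Faedo–Galerkin approximation

Throughout, $T>0$ is arbitrary. Subsequences are chosen diagonally in $T$ and are not relabelled. We write $L^a_tL^b_x:=L^a(0,T;L^b(\mathbb T^2))$ and set

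$$
\frac1q:=\frac12-\frac1\gamma,\qquad\gamma':=\frac\gamma{\gamma-1}.
$$

Let $X_N$ be the space of real $\mathbb R^2$-valued combinations of $e^{2\pi ik\cdot x}\cos(\pi lz)$ with $|k_1|,|k_2|,l\le N$.

All our approximations will satisfy bounds of the form

$$
\|\rho\|_{L^\infty_tL^\gamma_x}+\|\sqrt\rho\,v\|_{L^\infty(0,T;L^2(\Omega))}+\|v\|_{L^2(0,T;H^1(\Omega))}\le K,\qquad\int_{\mathbb T^2}\rho\ge\frac1K.\tag{2.1}
$$

By Lemma 6.1, there is $s=s(\gamma)>2$ such that (2.1) implies

$$
\big\|\rho|v|_z\big\|_{L^s(Q)}+\big\||v|_z\big\|_{L^2_tL^b_x}\le C(K,b),\qquad1\le b<\infty.\tag{2.2}
$$

The next lemma allows us to freeze the ratio of momentum to density. It combines a classical argument from [15] with the quadratic expansion used for the ratio of two densities in [13, 22].

**Lemma 2.1.** *Let $(\rho_n,v_n)$ satisfy (2.1) with $K$ independent of $n$. Assume that the functions $t\mapsto\int\rho_nf$ and $t\mapsto\int\rho_nv_n\cdot\varphi$ are equicontinuous, for each trigonometric polynomial $f(x)$ and each $\varphi\in\bigcup_NX_N$. Then, along a subsequence,*

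$$
\begin{gathered}
\rho_n\to\rho\ \text{ in }C([0,T];L^\gamma_{weak}),\qquad v_n\rightharpoonup v\ \text{ in }L^2(0,T;H^1(\Omega)),\\
\rho_nv_n\to\rho v\ \text{ in }C([0,T];L_{weak}^{2\gamma/(\gamma+1)}),
\end{gathered}\tag{2.3}
$$

*and*

$$
\sqrt{\rho_n}\,(v_n-v)\to0,\qquad\rho_n(v_n-v)\to0\qquad\text{in }L^2((0,T)\times\Omega).\tag{2.4}
$$

*If moreover $\rho_n\to\rho$ a.e., then*

$$
(\sqrt{\rho_n}\,v_n,\ \rho_nv_n,\ \rho_nV_n)\to(\sqrt\rho\,v,\ \rho v,\ \rho V)\quad\text{in }L^2((0,T)\times\Omega),\tag{2.5}
$$

*and the first three terms of (1.6) pass to the limit.*

*Proof.* By the Arzelà–Ascoli theorem, $\rho_n$ and $\rho_nv_n$ converge in the spaces in (2.3). The embeddings $L^\gamma(\mathbb T^2)\subset H^{-1}(\mathbb T^2)$ and $L^{2\gamma/(\gamma+1)}(\Omega)\subset H^1(\Omega)'$ are compact. The first identifies the limit of $\rho_nv_n$ as $\rho v$. The second shows that $\iint\rho_nv_n\cdot v_n$ and $\iint\rho_nv_n\cdot v$ both tend to $\iint\rho|v|^2$. Since $|v|_z^2\in L^1_tL^{\gamma'}_x$, so does $\iint\rho_n|v|^2$. Expanding the square gives the first limit in (2.4).

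It follows that $\rho_n|v_n-v|_z\to0$ in $L^1(Q)$. The squares of these functions are equi-integrable. Indeed, $\rho_n|v_n|_z$ is bounded in $L^s(Q)$ with $s>2$, and for measurable $E\subset Q$,

$$
\big\|\mathbf 1_E\,\rho_n|v|_z\big\|_{L^2(Q)}\le K\big\|\mathbf 1_E|v|_z\big\|_{L^2_tL^q_x}\to0\quad\text{as }|E|\to0.
$$

Vitali's theorem gives the second limit in (2.4).

If $\rho_n\to\rho$ a.e., the same equi-integrability gives $(\rho_n-\rho)v\to0$ and $(\sqrt{\rho_n}-\sqrt\rho)v\to0$ in $L^2$. The map $\rho v\mapsto\rho V$ is linear and bounded on $L^2$, so (2.5) follows. Each nonlinear transport term in (1.6) is a product of $\rho_nv_n$ or $\rho_nV_n$ with a sequence that converges weakly in $L^2$. ∎

We now define the approximate problems. Let $\varepsilon\ge0$ and let $\Pi$ be a pressure law. We call $(\rho,v)$ an *$(\varepsilon,\Pi)$-solution* if it has the properties in Definition 1.1(1), $j:=\varepsilon\nabla\rho$ belongs to $L^2(Q)$, and the following three conditions hold.

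- The continuity equation holds in the form
$$
\partial_t\rho+\operatorname{div}(\rho\bar v)=\operatorname{div}j.\tag{2.6}
$$
- The identity (1.6) holds with $P$ replaced by $\Pi$ and $\rho v\otimes v$ replaced by $v\otimes(\rho v-j)$.
- For every $0\le\phi\in C_c^\infty([0,T)\times\mathbb T^2)$,
$$
\int_Q\Big[\rho\log\rho\,(\partial_t\phi+\bar v\cdot\nabla\phi+\varepsilon\Delta\phi)-\phi\,\rho\operatorname{div}\bar v\Big]+\int_{\mathbb T^2}\rho_0\log\rho_0\,\phi(0)\ge0.\tag{2.7}
$$

The diffusive flux $j$ will satisfy

$$
\|j\|_{L^2(Q)}\le K,\qquad\int_Q\frac{|j|^2}\rho\le K\varepsilon.\tag{2.8}
$$

By (2.1) and the Cauchy–Schwarz inequality, this gives

$$
\|j\|_{L^2_tL^1_x}+\|v\otimes j\|_{L^2(0,T;L^1(\Omega))}\le C\sqrt\varepsilon.\tag{2.9}
$$

Suppose that (2.1) and (2.8) hold and $|\Pi(\rho)|\le C(1+\rho^\gamma)$. By (2.2) and (2.9), all fluxes in the mass and momentum equations are then bounded in $L^a(0,T;L^1)$ for some $a>1$. Hence the equicontinuity required in Lemma 2.1 holds.

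Fix a smooth function $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. For $\delta\in(0,1)$, define the artificial pressure

$$
P_\delta(\rho):=\theta(\delta\rho)P(\rho)+(1-\theta(\delta\rho))\rho^\gamma.
$$

It satisfies (1.4) with the same constants, and $P_\delta'\ge-L_\delta$ a.e. for some $L_\delta\ge0$. Its potential $G_\delta$ agrees with $G$ on $[0,1/\delta]$. Uniformly in $\delta$,

$$
C^{-1}\rho^\gamma-C\le G_\delta(\rho)\le C(\rho^\gamma+1).\tag{2.10}
$$

Choose smooth $\rho_{0,\delta}>0$ and $b_{0,\delta}$ with $\rho_{0,\delta}\to\rho_0$ in $L^\gamma$ and $b_{0,\delta}\to b_0$ in $L^2$. Put

$$
v_{0,\delta}:=\frac{b_{0,\delta}}{\sqrt{\rho_{0,\delta}}},\qquad E_\delta(t):=\int_\Omega\Big[\frac12\rho|v|^2+G_\delta(\rho)\Big](t).
$$

**Proposition 2.1.** *For $\varepsilon,\delta\in(0,1)$ there is an $(\varepsilon,P_\delta)$-solution with data $(\rho_{0,\delta},\rho_{0,\delta}v_{0,\delta})$. It satisfies (2.1) and (2.8) with $K$ independent of $\varepsilon$. For a.e. $t$,*

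$$
E_\delta(t)+\int_0^t\mathfrak a(v,v)+L_\delta\Big(\int_{\mathbb T^2}\rho\log\rho\,\Big|_0^t+\int_0^t\!\!\int_{\mathbb T^2}\rho\operatorname{div}\bar v\Big)\le E_\delta(0).\tag{2.11}
$$

*Proof.* We look for $v\in C^1([0,T];X_N)$ and a classical solution $\rho>0$ of (2.6) such that, for all $\varphi\in X_N$,

$$
\frac d{dt}\int_\Omega\rho v\cdot\varphi=\int_\Omega\Big[v\otimes(\rho v-j):\nabla\varphi+\rho V\cdot\nabla(v\cdot\partial_z\varphi)+P_\delta(\rho)\operatorname{div}\varphi\Big]-\mathfrak a(v,\varphi).\tag{2.12}
$$

The initial velocity is the $L^2$-projection of $v_{0,\delta}$ onto $X_N$. Local existence follows from the usual contraction argument [9]: $\rho$ depends Lipschitz continuously on $v$ through the linear parabolic equation (2.6), and the right-hand side of (2.12) is locally Lipschitz in $(\rho,v)$.

Take $\varphi=v$. Since $\partial_zV=\tilde v$ and $V|_{z=0,1}=0$, the two transport terms add up to

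$$
\int_\Omega(\rho v-j)\cdot\nabla\frac{|v|^2}2-\int_\Omega\rho\tilde v\cdot\nabla\frac{|v|^2}2=\int_\Omega\partial_t\rho\,\frac{|v|^2}2.
$$

Let $\mathfrak d:=\varepsilon\int|\nabla\rho|^2/\rho$. Using (2.6) and $\rho G_\delta'-G_\delta=P_\delta$, we obtain

$$
\frac{dE_\delta}{dt}+\mathfrak a(v,v)=-\varepsilon\int\frac{P_\delta'(\rho)}\rho|\nabla\rho|^2\le L_\delta\,\mathfrak d,\qquad\frac d{dt}\int\rho\log\rho+\mathfrak d=-\int\rho\operatorname{div}\bar v.\tag{2.13}
$$

These relations give (2.11). The local form of the second one gives (2.7).

Add $L_\delta+1$ times the second relation in (2.13) to the first. By (2.10),

$$
(L_\delta+1)\Big|\int\rho\operatorname{div}\bar v\Big|\le\frac12\mathfrak a(v,v)+C_\delta(E_\delta+C).
$$

Grönwall's inequality, conservation of mass and Lemma 6.1 now yield (2.1) and $\int_0^T\mathfrak d\le C_\delta$, uniformly in $N$ and $\varepsilon$. The last bound is the second part of (2.8). Testing (2.6) with $\rho$ gives the first part:

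$$
\|j\|_{L^2(Q)}^2\le\|\rho\bar v\|_{L^2(Q)}^2+\varepsilon\|\rho_{0,\delta}\|_{L^2}^2.
$$

All norms on $X_N$ are equivalent, so the maximum principle bounds $\rho$ above and below for fixed $N$. The solution $(\rho_N,v_N)$ therefore exists on $[0,T]$.

Let $N\to\infty$ and apply Lemma 2.1. For fixed $\varepsilon$, the sequence $\rho_N$ is bounded in $L^2(0,T;H^1)$, so it converges strongly in $L^2(Q)$. The Gagliardo–Nirenberg inequality

$$
\|\rho\|_{L^{\gamma+2}}^{\gamma+2}\le C\|\rho\|_{L^\gamma}^\gamma\|\rho\|_{H^1}^2
$$

bounds it in $L^{\gamma+2}(Q)$. Hence $P_\delta(\rho_N)$ and $G_\delta(\rho_N)$ converge in $L^1(Q)$, and (2.5) holds. The energy estimate for the heat equation satisfied by $\rho_N-\rho$ gives

$$
\|j_N-j\|_{L^2(Q)}\le\|\rho_N\bar v_N-\rho\bar v\|_{L^2(Q)}\to0.
$$

We can thus pass to the limit in (2.6), (2.7) and (2.12). The bounds (2.1), (2.8) and (2.11) persist by lower semicontinuity.

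It remains to admit a general test function $\varphi$. Extend it evenly in $z$ and take its Fejér means $\varphi_N(t)\in X_N$. Then $\varphi_N$, $\partial_t\varphi_N$, $\nabla\varphi_N$, $\partial_z\varphi_N$ and $\nabla\partial_z\varphi_N$ converge boundedly and pointwise in $\Omega$. Dominated convergence completes the proof. ∎

## 3 Vanishing artificial viscosity

The following proposition will be used for both remaining limits.

**Proposition 3.1.** *Let $(\rho_n,v_n)$ be $(\varepsilon_n,\Pi_n)$-solutions with $0\le\varepsilon_n\to0$, satisfying (2.1) and (2.8) with $K$ independent of $n$. Assume that:*

- *$\Pi_n$ and $\Pi$ satisfy (1.4) with the same $C_0$ and $\gamma$, and $\Pi_n\to\Pi$ locally uniformly;*
- *$\rho_n(0)\to\rho_0$ in $L^\gamma(\mathbb T^2)$ and $(\rho_nv_n)(0)\rightharpoonup m_0$ in $L^{2\gamma/(\gamma+1)}(\Omega)$.*

*Then a subsequence converges, in the sense of (2.3) and (2.5), to a $(0,\Pi)$-solution $(\rho,v)$ with data $(\rho_0,m_0)$. Moreover, $\rho_n\to\rho$ in $L^a(Q)$ for every $a<\gamma+1$.*

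We work under these hypotheses until the proposition is proved, and fix a subsequence for which (2.3) and (2.4) hold.

### 3.1 Higher integrability of the density

Let $\Delta^{-1}$ be the inverse Laplacian on $\mathbb T^2$, defined to vanish on constants. Set

$$
\mathcal A:=\nabla\nabla\Delta^{-1},\qquad\mathbb Q:=\nabla\Delta^{-1}\operatorname{div}.
$$

Both operators are bounded on $L^b$ for $1<b<\infty$, and $\mathbb Q$ is an orthogonal projection in $L^2$. Given $(\rho,v)$, write

$$
M:=\int_{\mathbb T^2}\rho,\qquad m:=\rho\bar v,\qquad S:=\rho\,\overline{v\otimes v},\qquad\psi:=\nabla\Delta^{-1}\rho,\qquad\mathcal I:=S:\mathcal A\rho-m\cdot\mathbb Qm.
$$

Hölder's inequality and (2.2) give $m\in L^2(Q)$ and $S,\ \bar v\otimes j\in L^1_tL^{\gamma'}_x$.

For test functions independent of $z$, the vertical transport term disappears from the momentum equation. With $p=\Pi_n(\rho_n)$ and the index $n$ omitted, we get

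$$
\partial_tm+\operatorname{div}(S-\bar v\otimes j)+\nabla p=\mu\Delta\bar v+(\mu+\lambda)\nabla\operatorname{div}\bar v.\tag{3.1}
$$

**Lemma 3.1.** *Let $\rho\in L^\infty_tL^\gamma_x\cap L^{\gamma+1}(Q)$, $v\in L^2(0,T;H^1(\Omega))$ and $p\in L^{1+1/\gamma}(Q)$, and let $j\in L^2(Q)$ be a horizontal gradient. Assume (2.6) and (3.1). Then, for every $\phi\in C_c^\infty(Q)$,*

$$
\begin{aligned}
&\int_Q\phi\Big[(p-\nu\operatorname{div}\bar v)(\rho-M)+\mathcal I\Big]=\int_Q\phi\Big[(\bar v\otimes j):\mathcal A\rho-m\cdot j\Big]\\
&\qquad-\int_Q\psi\cdot\Big[m\,\partial_t\phi+(S-\bar v\otimes j)\nabla\phi+(p-\nu\operatorname{div}\bar v)\nabla\phi-\mu\operatorname{curl}\bar v\ \nabla^\perp\phi\Big].
\end{aligned}\tag{3.2}
$$

*Furthermore, the sequence in Proposition 3.1 satisfies*

$$
\|\rho_n\|_{L^{\gamma+1}(Q)}\le C.\tag{3.3}
$$

*Proof.* We have

$$
\nabla\psi=\mathcal A\rho,\qquad\operatorname{div}\psi=\rho-M,\qquad\operatorname{curl}\psi=0,\qquad\partial_t\psi=j-\mathbb Qm\in L^2(Q).
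$$

On the torus, the viscous term of (3.1) tested with a field $\Psi$ is

$$
\int\mu\operatorname{curl}\bar v\operatorname{curl}\Psi+\nu\operatorname{div}\bar v\operatorname{div}\Psi.
$$

Taking $\Psi=\phi\psi$ gives (3.2). To justify this choice, first mollify $\psi$ in $x$. The mollification can be removed because $\nabla\psi\in L^\infty_tL^\gamma_x\cap L^{\gamma+1}(Q)$ and $\partial_t\psi\in L^2(Q)$. These spaces are in duality with those containing $S-\bar v\otimes j$, $p$ and $m$.

For (3.3), take $\phi=\phi(t)$ with $0\le\phi\le1$ and $\int|\phi'|\le2$. The bounds (2.1), (2.2) and (2.8) control

- $\mathcal I_n$, $(\bar v_n\otimes j_n):\mathcal A\rho_n$, $m_n\cdot j_n$ and $(\rho_n-M_n)\operatorname{div}\bar v_n$ in $L^1(Q)$;
- $M_n\Pi_n(\rho_n)$ and $\psi_n\cdot m_n$ in $L^\infty_tL^1_x$, since $W^{1,\gamma}(\mathbb T^2)\subset L^\infty$.

Thus $\int_Q\phi\,\rho_n\Pi_n(\rho_n)\le C$. Use (1.4) and let $\phi\uparrow1$. ∎

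### 3.2 The effective viscous flux

Let $Y=Y_{t,x}$ be the Young measure on $[0,\infty)$ generated by a subsequence of $\rho_n$ [1]. For continuous $f$, it represents the weak limit of $f(\rho_n)$ whenever this sequence is equi-integrable. We denote weak limits by $\langle\cdot\rangle$.

By (3.3) and the locally uniform convergence of $\Pi_n$,

$$
\Pi_n(\rho_n)\rightharpoonup\langle\Pi\rangle=\int\Pi(\xi)\,dY(\xi)\quad\text{in }L^{1+1/\gamma}(Q).
$$

The products $\rho_n\operatorname{div}\bar v_n$ are bounded in $L^{2\gamma/(\gamma+2)}(Q)$, and this exponent exceeds $1$. After a further extraction we may therefore define

$$
F:=\langle\rho\operatorname{div}\bar v\rangle-\rho\operatorname{div}\bar v\in L^1(Q).
$$

The next lemma is the key step.

**Lemma 3.2.** *Let $\phi=\chi^2$ with $\chi\in C_c^\infty(Q)$. Then*

$$
\liminf_{n\to\infty}\int_Q\phi\,\mathcal I_n\ge\int_Q\phi\,\mathcal I.
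$$

*Proof.* **Step 1. Reduction to one variable.** By (2.4), $m_n-\rho_n\bar v\to0$ in $L^2(Q)$. Also,

$$
\big\|S_n-\rho_n\overline{v\otimes v}\big\|_{L^1_tL^{\gamma'}_x}\le\big\|\rho_n|v_n-v|_z\big\|_{L^2(Q)}\big\||v_n|_z+|v|_z\big\|_{L^2_tL^q_x}\to0.\tag{3.4}
$$

Define the bilinear form

$$
B_v(f,g):=\int_Q\phi\Big[f\,\overline{v\otimes v}:\mathcal Ag-f\bar v\cdot\mathbb Q(g\bar v)\Big].
$$

Then

$$
\int_Q\phi\,\mathcal I_n=B_v(\rho_n,\rho_n)+o(1),\qquad\int_Q\phi\,\mathcal I=B_v(\rho,\rho).
$$

Put $\sigma_n:=\rho_n-\rho$. This sequence tends to zero weakly-$*$ in $L^\infty_tL^\gamma_x$ and strongly in $C([0,T];H^{-1}(\mathbb T^2))$. The weak convergence gives $B_v(\sigma_n,\rho)\to0$ and $B_v(\rho,\sigma_n)\to0$. It remains to prove

$$
\liminf_{n\to\infty}B_v(\sigma_n,\sigma_n)\ge0.\tag{3.5}
$$

**Step 2. The sign.** By Hölder's inequality and Lemma 6.1, for any field $v'\in L^2(0,T;H^1(\Omega))$,

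$$
|B_v(\sigma_n,\sigma_n)-B_{v'}(\sigma_n,\sigma_n)|\le C\|v-v'\|_{L^2H^1}\big(\|v\|_{L^2H^1}+\|v'\|_{L^2H^1}\big),
$$

uniformly in $n$. It therefore suffices to prove (3.5) with $v$ replaced by a field that is smooth on $[0,T]\times\overline\Omega$.

For any smooth field $a(t,x,z)$, Lemma 6.2 gives

$$
\mathbb Q(\sigma_na)-(\mathcal A\sigma_n)a\to0\quad\text{in }L^2(\mathbb T^2),\text{ uniformly in }(t,z).
$$

Apply this first with $a=\bar v$ and then with $a=\chi\tilde v$. Since $\overline{v\otimes v}-\bar v\otimes\bar v=\overline{\tilde v\otimes\tilde v}$, we obtain

$$
\begin{aligned}
B_v(\sigma_n,\sigma_n)&=\int_Q\chi^2\sigma_n\,\overline{\tilde v\otimes\tilde v}:\mathcal A\sigma_n+o(1)\\
&=\int_0^1\!\!\int_Q(\sigma_n\chi\tilde v)\cdot\mathbb Q(\sigma_n\chi\tilde v)\,dz+o(1)\\
&=\int_0^1\|\mathbb Q(\sigma_n\chi\tilde v)\|_{L^2(Q)}^2\,dz+o(1).
\end{aligned}
$$

This proves (3.5). ∎

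**Lemma 3.3.** *Almost everywhere in $Q$,*

$$
\nu F\ge\int(\xi-\rho)\big(\Pi(\xi)-\Pi(\rho)\big)\,dY(\xi).\tag{3.6}
$$

*Proof.* By (2.9) and (3.4), the limit satisfies (2.6) and (3.1) with $j=0$ and $p=\langle\Pi\rangle$. Hence (3.2) holds both for the sequence and for the limit. We compare the right-hand sides.

By (2.8), (2.9) and interpolation, $j_n\to0$ in $L^2_tL^b_x$ for every $b<2$. Since $m_n$ is bounded in $L^s(Q)$ with $s>2$, we get $m_n\cdot j_n\to0$ in $L^1(Q)$. Choosing $b\in(\gamma',2)$ and using (2.2), we also get $\bar v_n\otimes j_n\to0$ in $L^1_tL^{\gamma'}_x$. Thus all terms containing $j_n$ vanish in the limit.

Next, $\psi_n\to\psi$ uniformly on $\overline Q$, by (2.3) and the compact embedding $W^{1,\gamma}(\mathbb T^2)\subset C(\mathbb T^2)$. The factors multiplying $\psi_n$ are bounded in $L^1(Q)$ and converge in distributions. So the right-hand side of (3.2) converges to its value at the limit.

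The terms containing $M_n$ converge as well. For $\phi=\chi^2$, Lemma 3.2 now gives

$$
\nu\int_Q\phi F\ge\liminf_{n\to\infty}\int_Q\phi\big(\rho_n\Pi_n(\rho_n)-\rho\langle\Pi\rangle\big).
$$

For each $k>0$, (1.4) shows that $\min\{\xi\Pi_n(\xi),k\}\to\min\{\xi\Pi(\xi),k\}$ uniformly on $[0,\infty)$. Let $n\to\infty$ and then $k\to\infty$ to obtain

$$
\liminf_{n\to\infty}\int_Q\phi\,\rho_n\Pi_n(\rho_n)\ge\int_Q\phi\int\xi\,\Pi(\xi)\,dY.
$$

Since $\chi$ is arbitrary and $\int(\xi-\rho)\,dY=0$, (3.6) follows. ∎

### 3.3 Strong convergence of the density

Set

$$
D:=\langle\rho\log\rho\rangle-\rho\log\rho.
$$

Jensen's inequality gives $D\ge0$, and $D\in L^\infty_tL^2_x$ because $\gamma>2$. On $\{\rho=0\}$ we have $Y=\delta_0$, hence $D=0$. On $\{\rho>0\}$, Taylor's formula gives

$$
D=\int\Big(\xi\log\frac\xi\rho-\xi+\rho\Big)dY\ge\int\frac{(\xi-\rho)^2}{2\max\{\xi,\rho\}}\,dY.\tag{3.7}
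$$

**Lemma 3.4.** *We have $D=0$ a.e. in $Q$.*

*Proof.* **Step 1. A local bound for $F$.** Fix $R\ge1$. By (1.4), there is $R'\ge2R$ such that $\Pi(\xi)\ge\max_{[0,2R]}\Pi$ for all $\xi\ge R'$.

Suppose $\rho\le2R$. The integrand in (3.6) is then nonnegative for $\xi\ge R'$. For $\xi\le R'$, it is at least $-\mathrm{Lip}(\Pi;[0,R'])(\xi-\rho)^2$. Together with (3.7), this gives

$$
-F\le C_RD\quad\text{a.e. on }\{\rho\le2R\}.\tag{3.8}
$$

**Step 2. The inequality for $D$.** Since $|\xi\log\xi|\le C\sqrt\xi\,(1+\xi)$, (2.4) implies

$$
\rho_n\log\rho_n\,(\bar v_n-\bar v)\to0\quad\text{in }L^1(Q).
$$

We can thus pass to the limit in (2.7). The result is (2.7) with $\varepsilon=0$, and with $\langle\rho\log\rho\rangle$ and $\langle\rho\operatorname{div}\bar v\rangle$ in place of $\rho\log\rho$ and $\rho\operatorname{div}\bar v$.

Extend the limit to $t\in(-1,0)$ by $\rho=\rho_0$, $\bar v=0$ and $D=F=0$. The continuity equation then holds on $(-1,T)\times\mathbb T^2$. By Lemma 6.3,

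$$
\partial_t(\rho\log\rho)+\operatorname{div}(\rho\log\rho\ \bar v)+\rho\operatorname{div}\bar v=0\tag{3.9}
$$

on the same set. Subtracting, we obtain

$$
\partial_tD+\operatorname{div}(D\bar v)\le-F\quad\text{in }\mathcal D'((-1,T)\times\mathbb T^2).\tag{3.10}
$$

**Step 3. Renormalization.** For $\eta>0$, let

$$
\beta_\eta(D):=\frac D{D+\eta},\qquad\Phi(\rho,D):=\theta(\rho/R)\,\rho\,\beta_\eta(D).
$$

The function $\Phi$ has bounded gradient and $\Phi_D\ge0$. Moreover,

$$
\rho\Phi_\rho+D\Phi_D-\Phi=\frac{\rho^2}R\,\theta'(\rho/R)\,\beta_\eta(D)+\theta(\rho/R)\,\rho\,D\beta_\eta'(D).
$$

Apply Lemma 6.3 to (3.10), use (3.8), and integrate. Since $\Phi=0$ for $t<0$, we have for a.e. $t$

$$
\int_{\mathbb T^2}\theta(\rho/R)\,\rho\,\beta_\eta(D)(t)\le C\int_Q\rho\,\mathbf 1_{\rho\ge R}\,|\operatorname{div}\bar v|+\int_Q\rho\big(|\operatorname{div}\bar v|+C_R\big)D\beta_\eta'(D),
$$

with $C$ independent of $R$ and $\eta$.

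As $\eta\to0$, we have $\beta_\eta(D)\to\mathbf 1_{D>0}$, while $D\beta_\eta'(D)\in[0,\frac14]$ tends to zero pointwise. Since $\rho\operatorname{div}\bar v\in L^1(Q)$, we may let $\eta\to0$ and then $R\to\infty$. This yields $\rho\,\mathbf 1_{D>0}=0$ a.e. We already know that $D=0$ on $\{\rho=0\}$, so the lemma is proved. ∎

*Proof of Proposition 3.1.* By Lemma 3.4 and (3.7), $Y=\delta_\rho$ a.e. Hence $\rho_n\to\rho$ in measure, and a.e. along a subsequence. By (3.3), the convergence holds in $L^a(Q)$ for $a<\gamma+1$, and $\Pi_n(\rho_n)\to\Pi(\rho)$ in $L^1(Q)$.

The last part of Lemma 2.1 and (2.9) allow us to pass to the limit in the full momentum equation, with test functions depending on $z$. The regularity in Definition 1.1(1) and the initial values follow from (2.3), (2.5) and (3.3). Finally, (3.9) gives (2.7) with $\varepsilon=0$. ∎

We can now remove the artificial viscosity.

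**Proposition 3.2.** *For each $\delta\in(0,1)$ there is a $(0,P_\delta)$-solution $(\rho_\delta,v_\delta)$ with data $(\rho_{0,\delta},\rho_{0,\delta}v_{0,\delta})$ such that*

$$
E_\delta(t)+\int_0^t\mathfrak a(v_\delta,v_\delta)\le E_\delta(0)\quad\text{for a.e. }t.\tag{3.11}
$$

*Proof.* Apply Proposition 3.1 to the solutions of Proposition 2.1, with $\varepsilon_n\to0$ and $\Pi_n=P_\delta$. The energy and $\int\rho_n\log\rho_n$ converge in $L^1(0,T)$. The product $\rho_n\operatorname{div}\bar v_n$ converges weakly to $\rho\operatorname{div}\bar v$, and the dissipation is weakly lower semicontinuous. Hence (2.11) holds for the limit. By (3.9), the bracket multiplying $L_\delta$ in (2.11) vanishes for a.e. $t$. ∎

## 4 Vanishing artificial pressure

***Proof of Theorem 1.1.*** Let $(\rho_\delta,v_\delta)$ be given by Proposition 3.2. By (2.10) and the choice of the regularized data, $E_\delta(0)$ converges to the right-hand side of (1.7). Also,

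$$
\rho_{0,\delta}v_{0,\delta}=\sqrt{\rho_{0,\delta}}\,b_{0,\delta}\to m_0\quad\text{in }L^{2\gamma/(\gamma+1)}(\Omega),\qquad\int\rho_{0,\delta}\to\int\rho_0>0.
$$

Thus (3.11), (2.10) and Lemma 6.1 give (2.1) uniformly for small $\delta$. The bounds (2.8) hold trivially, since $j=0$.

The pressures $P_\delta$ satisfy (1.4) with common constants and converge locally uniformly to $P$. Proposition 3.1, with $\varepsilon_n=0$ and $\Pi_n=P_{\delta_n}$, provides a limit $(\rho,v)$ satisfying (1)–(3) of Definition 1.1.

Finally, $G_{\delta_n}(\rho_{\delta_n})\to G(\rho)$ in $L^1(Q)$ by (2.10) and (3.3), and the kinetic energy converges by (2.5). Lower semicontinuity of the dissipation in (3.11) gives (1.7). ∎

## 5 Weak–strong uniqueness

We use the relative energy method of [8], which was applied to the primitive equations in [10]. The point to check is that the vertical transport can be estimated through $\rho V$ alone.

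***Proof of Theorem 1.2.*** Let $U:=\int_0^z\tilde u\,dz'$, and let $w_*$ be the vertical velocity of the smooth solution, so that $rw_*=-\operatorname{div}(rU)$. Write $\mathcal Lu$ for the viscous term in (1.1). Set

$$
e:=v-u,\qquad H:=G(\rho)-G(r)-G'(r)(\rho-r),\qquad\mathcal E:=\int_\Omega\Big[\frac12\rho|e|^2+H\Big].
$$

Since $\gamma>2$ and $r$ is bounded above and below,

$$
H\ge c|\rho-r|^2,\qquad P(\rho)-P(r)-P'(r)(\rho-r)=(\gamma-1)H.
$$

For smooth $g(t,x,z)$, the continuity equation and an integration by parts in $z$ give

$$
\frac d{dt}\int_\Omega\rho g=\int_\Omega\rho\,\partial_tg+\rho v\cdot\nabla g+\rho V\cdot\nabla\partial_zg.
$$

Use this with $g=|u|^2/2$ and $g=G'(r)$, test the momentum equation with $u$, and combine with (1.7). With $f:=e\cdot\partial_zu$, we find for a.e. $t$

$$
\begin{aligned}
\mathcal E(t)+\int_0^t\mathfrak a(v,e)\le-\int_0^t\!\!\int_\Omega\Big[&\rho e\cdot(\partial_tu+v\cdot\nabla u)+\rho V\cdot\nabla f+P(\rho)\operatorname{div}u\\
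&+(\rho-r)\,\partial_tG'(r)+\rho v\cdot\nabla G'(r)\Big].
\end{aligned}
$$

The smooth solution satisfies

$$
\begin{gathered}
\partial_tu+u\cdot\nabla u=\frac{\mathcal Lu}r-\nabla G'(r)-w_*\partial_zu,\qquad(\partial_t+\bar u\cdot\nabla)G'(r)=-P'(r)\operatorname{div}\bar u,\\
\mathfrak a(u,e)=-\int_\Omega\mathcal Lu\cdot e,\qquad\int_\Omega rw_*f=\int_\Omega rU\cdot\nabla f.
\end{gathered}
$$

Substituting these identities gives

$$
\begin{aligned}
\mathcal E(t)+\int_0^t\mathfrak a(e,e)\le\int_0^t\!\!\int_\Omega\Big[&-\rho e\cdot(e\cdot\nabla)u-(\gamma-1)H\operatorname{div}u\\
&+(\rho-r)\Big(w_*f-U\cdot\nabla f-\frac{\mathcal Lu\cdot e}r\Big)-\rho(V-U)\cdot\nabla f\Big].
\end{aligned}
$$

Since $|V-U|\le|e|_z$, Lemma 6.1 bounds the space integral on the right by

$$
C\mathcal E+C\mathcal E^{1/2}\|e\|_{H^1}+C\mathcal E^{a/2}\|e\|_{H^1}^{2-a},\qquad a:=1-\frac2s\in(0,1).
$$

By Young's inequality and (6.1), this is at most $\frac12\mathfrak a(e,e)+C\mathcal E$. Grönwall's inequality gives $\mathcal E=0$ a.e. Hence $\rho=r$, and $v=u$ because $r>0$. ∎

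## 6 Appendix

**Lemma 6.1.** *Let $\gamma>2$, $\rho\ge0$, $\|\rho\|_{L^\gamma(\mathbb T^2)}\le K$ and $\int\rho\ge1/K$. There is $s=s(\gamma)>2$ such that every $f\in H^1(\Omega;\mathbb R^2)$ satisfies*

$$
\|f\|_{H^1}^2\le C\Big(\mathfrak a(f,f)+\int_\Omega\rho|f|^2\Big),\tag{6.1}
$$

$$
\big\||f|_z\big\|_{L^b(\mathbb T^2)}\le C_b\|f\|_{H^1}\quad(1\le b<\infty),\qquad\big\|\rho|f|_z\big\|_{L^s(\mathbb T^2)}\le C\|\sqrt\rho f\|_{L^2}^{1-2/s}\|f\|_{H^1}^{2/s}.\tag{6.2}
$$

*Proof.* By horizontal periodicity,

$$
\mathfrak a(f,f)=\int_\Omega\mu|\operatorname{curl}f|^2+\nu|\operatorname{div}f|^2+\kappa|\partial_zf|^2,
$$

which controls the full gradient of $f$. The mean $f_\Omega$ satisfies

$$
|f_\Omega|\int\rho\le\int_\Omega\rho|f|+\|\rho\|_{L^2}\|f-f_\Omega\|_{L^2}.
$$

Poincaré's inequality now gives (6.1).

Since $\big|\nabla|f|_z\big|\le|\nabla f|_z$, the first bound in (6.2) is the Sobolev embedding on $\mathbb T^2$. For the second, use $\gamma>2$ to choose $a>0$ so small that

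$$
\frac a2+\frac{1-a/2}\gamma<\frac{1-a}2,
$$

and set $s:=2/(1-a)$. Apply Hölder's inequality and the first bound to

$$
\rho|f|_z=(\sqrt\rho\,|f|_z)^a\,\rho^{1-a/2}\,|f|_z^{1-a}.
$$

This gives the second bound. ∎

**Lemma 6.2.** *For $a\in C^4(\mathbb T^2)$ and $f\in L^2(\mathbb T^2)$,*

$$
\|\mathcal A(af)-a\mathcal Af\|_{L^2}\le C\|a\|_{C^4}\|f\|_{H^{-1}}.
$$

*Proof.* The symbol of $\mathcal A$ is $\alpha(k)=k\otimes k/|k|^2$, with $\alpha(0)=0$. For $k,l\in\mathbb Z^2$,

$$
|\alpha(k+l)-\alpha(k)|\le\frac{C|l|}{1+|k|}.
$$

This follows from the mean value theorem if $|l|<|k|/2$, and from the boundedness of $\alpha$ otherwise. Since $\sum_l|l||\hat a(l)|\le C\|a\|_{C^4}$, Young's convolution inequality proves the claim. ∎

The last lemma rests on the DiPerna–Lions commutator lemma [4], [14, Lemma 2.3]. It states that, for $g\in L^2(I\times\mathbb T^2)$, $b\in L^2(I;H^1)$ and standard mollifiers $\omega_k$ in $x$,

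$$
\operatorname{div}\big((g*\omega_k)b\big)-\operatorname{div}(gb)*\omega_k\to0\quad\text{in }L^1(I\times\mathbb T^2).
$$

**Lemma 6.3.** *Let $I$ be a bounded open interval and $b\in L^2(I;H^1(\mathbb T^2))$. Let $\rho,D\ge0$ belong to $L^2(I\times\mathbb T^2)$ and let $f\in L^1(I\times\mathbb T^2)$. Suppose that*

$$
\partial_t\rho+\operatorname{div}(\rho b)=0,\qquad\partial_tD+\operatorname{div}(Db)\le f
$$

*in distributions. If $\Phi(\rho,D)$ is $C^1$ with bounded gradient and $\Phi_D\ge0$, then*

$$
\partial_t\Phi+\operatorname{div}(\Phi b)+(\rho\Phi_\rho+D\Phi_D-\Phi)\operatorname{div}b\le f\,\Phi_D.\tag{6.3}
$$

*Equality holds when $\Phi$ depends only on $\rho$. If also $\rho\in L^\infty(I;L^\gamma)$ with $\gamma>2$, then equality holds for $\Phi=\rho\log\rho$.*

*Proof.* Put $\rho_k:=\rho*\omega_k$ and $D_k:=D*\omega_k$. Then

$$
\partial_t\rho_k=-\operatorname{div}(\rho_kb)+r_k=:g_k,\qquad\partial_tD_k\le-\operatorname{div}(D_kb)+f*\omega_k+r_k'=:g_k',
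$$

where $g_k,g_k'\in L^1$ and $r_k,r_k'\to0$ in $L^1$.

For fixed $k$, mollify these relations in time, apply the chain rule using $\Phi_D\ge0$, and remove the time mollification. This gives

$$
\partial_t\Phi(\rho_k,D_k)\le\Phi_\rho\,g_k+\Phi_D\,g_k'.
$$

Apply the chain rule in $x$ and let $k\to\infty$ to obtain (6.3). If $\Phi$ does not depend on $D$, every step is an equality.

For the last claim, take

$$
\Phi_k(\rho):=\rho\log\frac{\rho+1/k}{1+\rho/k},\qquad k\ge2.
$$

Its derivative is bounded, $|\Phi_k|\le\rho|\log\rho|$, and $0\le\rho\Phi_k'-\Phi_k\le\rho$. As $k\to\infty$, we have $\Phi_k\to\rho\log\rho$ and $\rho\Phi_k'-\Phi_k\to\rho$ pointwise. Dominated convergence completes the proof. ∎
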